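\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\newenvironment{proofof}[1]
      {\medskip\noindent{\bf Proof of #1:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\df}{\operatorname{def}}

\title{Sharp bounds for almost monochromatic subsets in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Conlon, Fox and Sudakov proved that, however the triples of an $N$-element set are $\ell$-colored, one color has density at least $1-\epsilon$ on some set of size $c\sqrt{\log N}$. Their constant $c=c(\ell,\epsilon)$ is doubly exponentially small in $1/\epsilon$, and they asked for the true dependence. We show that one may take $c=2^{-O_\ell(1/\epsilon)}$ and that this is best possible for every $\ell\geq4$. More generally, for $k$-tuples and $\ell\geq 4$, the reciprocal of the best constant in front of $(\log N)^{1/(k-1)}$ is a tower of $k-2$ twos with $\Theta(1/\epsilon)$ on top. This is one exponential less than is given by a recent theorem of Mubayi. We also show that, once $N$ is large in terms of the other parameters, the tower may be replaced by a single exponential in a power of $1/\epsilon$, in every uniformity.
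\end{abstract}

\section{Introduction}

The {\it Ramsey number} $r_k(n;\ell)$ is the least $N$ for which any $\ell$-coloring of the $k$-element subsets, or {\it $k$-tuples}, of an $N$-element set leaves some $n$ elements with all their $k$-tuples in one color. Put $t_1(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$. Extending the bound of Erd\H{o}s and Szekeres \cite{ES35} for graphs, Erd\H{o}s and Rado \cite{ER52} proved that
\begin{equation}\label{ER}
r_k(n;\ell)\leq t_k\big(O_k(n\ell\log\ell)\big)
\end{equation}
for all $k,\ell\geq2$. For $\ell\geq4$, the stepping-up construction of Erd\H{o}s and Hajnal (see \cite{GRS90}) gives $r_k(n;\ell)\geq t_k(\Omega_k(n))$. It is a famous conjecture that the same is true for two colors. In particular, a $4$-coloring of the triples of an $N$-element set may have no monochromatic set of order greater than $\log\log N$.

Much larger sets can be found if a few exceptions are allowed. Call a set $S$ {\it $\epsilon$-almost monochromatic} if at least $(1-\epsilon)\binom{|S|}{k}$ of its $k$-tuples share a color. Answering a question of Erd\H{o}s and Hajnal \cite{EH89}, Conlon, Fox and Sudakov \cite{CFS11} showed that for $k=3$ and fixed $\ell$ and $\epsilon>0$ there is always such a set of order $\sqrt{\log N}$. Very recently, Mubayi \cite{M26} obtained the order $(\log N)^{1/(k-1)}$ for every $k$. A random coloring shows that this order is correct when $\epsilon$ is small.

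We may therefore define $c_k(\ell,\epsilon)$ to be the largest $c$ such that, for all $N\geq k$, every $\ell$-coloring of the $k$-tuples of an $N$-element set has an $\epsilon$-almost monochromatic set of size at least $c(\log N)^{1/(k-1)}$. For fixed $\ell$, the proof in \cite{CFS11} gives $1/c_3(\ell,\epsilon)\leq 2^{2^{O(1/\epsilon)}}$. Conlon, Fox and Sudakov suspected that the double exponential was not the truth and asked for the best possible dependence on $\epsilon$. Mubayi's argument loses a power of $r_k(d;\ell)$ with $d=\Theta(1/\epsilon)$. It thus yields a constant $1/t_k(O(1/\epsilon))$, which for triples is again doubly exponential. Our main result removes one exponential in every uniformity and answers the question for four or more colors.

\begin{theorem}\label{main}
For each $k\geq3$ there are $a,b>0$ such that
\begin{itemize}
\item[(i)] $1/c_k(\ell,\epsilon)\leq t_{k-1}\big(b\,\epsilon^{-1}\ell\log\ell\big)$ for all $\ell\geq2$ and $0<\epsilon<1$;
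\item[(ii)] $1/c_k(\ell,\epsilon)\geq t_{k-1}\big(a\,\epsilon^{-1}\ell\big)$ for all $\ell\geq4$ and $0<\epsilon<a$.
\end{itemize}
In particular, $c_3(\ell,\epsilon)=2^{-\Theta(1/\epsilon)}$ as $\epsilon\to0$ for every fixed $\ell\geq4$.
\end{theorem}

As in \cite{CFS11}, part (i) comes from a bound on a Ramsey number. Let $K_d^k(n)$ be the $k$-uniform hypergraph with $d$ parts of size $n$ in which a $k$-tuple is an edge when it meets $k$ parts. Let $r(K_d^k(n);\ell)$ be the least $N$ which forces a monochromatic copy of it in an $\ell$-coloring of the $k$-tuples of $N$ points.

\begin{theorem}\label{ramsey}
Let $d\geq k\geq3$, $\ell\geq2$ and $r=r_{k-1}(d-1;\ell)$. Then, for every $n\geq1$,
$$r(K_d^k(n);\ell)\leq \ell^{(18rn)^{k-1}}.$$
\end{theorem}

For $k=3$, the bound in \cite{CFS11} was $2^{\ell^{2r}n^2}$, so the coefficient of $n^2$ drops from exponential to quadratic in $r$. For $n=1$, Theorem \ref{ramsey} is the recursion of Erd\H{o}s and Rado, up to a constant factor in the exponent.

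Part (ii) of Theorem \ref{main} follows from the next result. It says that the stepping-up colorings avoid not only monochromatic sets of order $1/\epsilon$ but all larger $\epsilon$-almost monochromatic sets. Pudl\'ak and R\"odl \cite{PR24} obtained tower-type bounds in a different range of this problem, where $k$ is large and the colors are to be nearly balanced.

\begin{theorem}\label{lower}
For each $k\geq3$ there is $\alpha>0$ such that the following holds. If $\ell\geq4$ and $0<\epsilon<\alpha$, then the $k$-tuples of a set of size at least $t_k(\alpha\ell/\epsilon)$ can be $\ell$-colored so that every $\epsilon$-almost monochromatic set has size at most $k^2/\epsilon$.
\end{theorem}

Erd\H{o}s \cite{E90} asked whether the size of the largest almost monochromatic set changes gradually with $\epsilon$ or jumps. By \cite{CFS11,M26}, the only possible jump in its order of magnitude is at $\epsilon=0$. Since our bounds allow $\epsilon$ to depend on $N$, they locate this jump up to a constant factor when $\ell\geq4$. Write $f(N,\epsilon)$ for the largest size of an $\epsilon$-almost monochromatic set that can be guaranteed.

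\begin{corollary}\label{jump}
Fix $k\geq3$, $\ell\geq4$ and $\delta>0$, and define $L$ by $N=t_k(L)$. There are $C_1,C_2>0$ such that, for large $N$,
$$f(N,\epsilon)=\Theta(L)\ \mbox{ if }\ \epsilon\leq \frac{C_1}{L},\qquad f(N,\epsilon)\geq(\log N)^{\frac1{k-1}-\delta}\ \mbox{ if }\ \epsilon\geq \frac{C_2}{L}.$$
\end{corollary}

The colorings in Theorem \ref{lower} have size bounded in terms of $\epsilon$, so one may hope for a better constant when $\epsilon$ is fixed and $N$ tends to infinity. Our last result shows that the tower then disappears altogether.

\begin{theorem}\label{large}
Let $d\geq k\geq3$, $\ell\geq2$ and $R=d^2\ell^{\binom{d-1}{k-1}}$. If $n$ is sufficiently large in terms of $d$, $k$ and $\ell$, then
$$r(K_d^k(n);\ell)\leq \ell^{6R^kn^{k-1}}.$$
Consequently, for $N\geq N_0(k,\ell,\epsilon)$, every $\ell$-coloring of the $k$-tuples of an $N$-element set has an $\epsilon$-almost monochromatic set of size at least $\ell^{-O_k(1/\epsilon^{k-1})}(\log N)^{1/(k-1)}$.
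\end{theorem}

Section \ref{tools} contains the counting lemmas we need. We prove Theorem \ref{ramsey} in Section \ref{upper}, Theorem \ref{lower} in Section \ref{stepping} and Theorem \ref{large} in Section \ref{asymptotic}. We write $\log$ for the logarithm in base $2$ and $[m]$ for $\{1,\ldots,m\}$. We will use the inequality
\begin{equation}\label{tower}
t_j(x)^p\leq t_j(px)\qquad(j\geq2,\ x\geq1,\ p\mbox{ a positive integer}),
\end{equation}
which follows by induction on $j$.

\section{Complete partite hypergraphs in random samples}\label{tools}

Let $V$ be a set of size $N$. Let $B_1,\ldots,B_h$ be disjoint nonempty finite sets of indices, which we call {\it blocks}, and put $A=B_1\times\cdots\times B_h$. For each index $u$, choose $x_u\in V$ uniformly and independently. For $a\in A$, write $x_a=(x_{a_1},\ldots,x_{a_h})$, and for $g:V^h\to[0,\infty)$ define
$$Z(g)=\E\prod_{a\in A}g(x_a).$$
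Our first lemma is a well-known consequence of H\"older's inequality (see, e.g., \cite{H10} for $h=2$). The idea of applying it to the pattern of edges seen in a random sample, and exploiting the fact that there are few such patterns, is due to Mubayi \cite{M26}. Both of our upper bounds rely on this idea.

\begin{lemma}\label{holder}
For any functions $g_a:V^h\to[0,\infty)$, $a\in A$,
$$\E\prod_{a\in A}g_a(x_a)\leq\prod_{a\in A}Z(g_a)^{1/|A|}.$$
\end{lemma}
\begin{proof}
For $u\in B_1$, let $F_u$ be the expectation over $x_u$ alone of $\prod_{a:a_1=u}g_a(x_a)$. It depends only on the variables indexed outside $B_1$. The left-hand side equals $\E\prod_uF_u$, which by H\"older's inequality is at most
$$\prod_{u\in B_1}\Big(\E F_u^{|B_1|}\Big)^{1/|B_1|}=\prod_{u\in B_1}\Big(\E\prod_{a\in A}g_{(u,a_2,\ldots,a_h)}(x_a)\Big)^{1/|B_1|}.$$
Each expectation on the right has the original form, except that the function applied to $x_a$ no longer depends on $a_1$. Repeating the step with $B_2,\ldots,B_h$ proves the lemma.
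\end{proof}

A sample may contain the same vertex several times. Order the indices and call $u$ {\it repeated} if $x_u=x_v$ for some $v<u$. Indices that are not repeated carry distinct vertices.

\begin{lemma}\label{repeat}
If there are $s$ indices, then the probability that at least $p$ of them are repeated is at most $2^s(s/N)^p$.
\end{lemma}
\begin{proof}
There are at most $2^s$ sets of $p$ indices. Whatever the earlier choices, an index is repeated with probability at most $s/N$.
\end{proof}

The last lemma is needed only for Theorem \ref{large}. It shows that if $T$ is dense in a set $G$ with few patterns, then $T$ has a reasonable chance of being dense in the sample. No assumption is made about the patterns of $T$ itself.

\begin{lemma}\label{boost}
Let $G,T\subset V^h$ satisfy $|G|\geq\gamma N^h>0$ and $|T\cap G|\geq|G|/2$. Suppose that the random set $J(x)=\{a\in A:x_a\in G\}$ takes at most $M$ values. Then, with probability at least $M^{-3/\gamma}/8$, we have $x_a\in T$ for at least a quarter of all $a\in A$.
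\end{lemma}
\begin{proof}
Let $\tau$ be the fraction of $a\in A$ with $x_a\in T$. Put $\lambda=2M^{1/\gamma}$ and $g(y)=\lambda^{(4\cdot1_T(y)-2)/|A|}$, so that $Z(g)=\E\lambda^{4\tau-2}$. Let $J$ be a value taken by $J(x)$ with probability $p_J>0$. Lemma \ref{holder}, with $g_a=g$ for $a\in J$ and $g_a=1$ otherwise, gives
$$p_J\,\E\Big[\prod_{a\in J}g(x_a)\,\Big|\,J(x)=J\Big]\leq Z(g)^{|J|/|A|}.$$
Take logarithms, apply Jensen's inequality to the conditional expectation and average over $J$. Since each $x_a$ is uniform on $V^h$, we obtain
$$\sum_Jp_J\log p_J+\sum_{a\in A}\E\big[1_G(x_a)\log g(x_a)\big]\leq\frac{|G|}{N^h}\log Z(g).$$
The first sum is at least $-\log M$, and the second is nonnegative because $|T\cap G|\geq|G|/2$. Hence $Z(g)\geq M^{-1/\gamma}=2/\lambda$. On the other hand, $Z(g)\leq\lambda^{-1}+\lambda^2\,\PP(\tau\geq1/4)$. It follows that $\PP(\tau\geq1/4)\geq\lambda^{-3}$.
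\end{proof}

When using these lemmas, we regard a coloring $\chi$ of the $k$-tuples of $V$ as a symmetric function on $V^k$ by giving color $1$ to every sequence with two equal terms.

\section{Proof of the upper bound}\label{upper}

Erd\H{o}s and Rado find a sequence of vertices in which the color of a $k$-tuple depends only on its first $k-1$ elements. They then apply Ramsey's theorem in uniformity $k-1$. For triples, Conlon, Fox and Sudakov replace the vertices by sets. Each time a new set is added, all the earlier ones shrink by a factor of $\ell$, and over $r$ rounds this costs an exponential.

We avoid this loss by choosing no vertices until the end. What we build, round by round, is a list of requirements on a random sample, together with a lower bound on the probability that they are met. In each round we prescribe the most likely colors for some new $k$-tuples. Lemma \ref{holder} then makes these colors constant across blocks, without shrinking any block or lowering the probability.

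\begin{proofof}{Theorem \ref{ramsey}}
Put $m=3(r+1)$ and take blocks $B_1,\ldots,B_m$ of size $4n$. As $r\geq2$, the number of indices is $s=4mn\leq18rn$. Let $\chi$ be an $\ell$-coloring of the $k$-tuples of a set $V$ of size $N\geq\ell^{s^{k-1}}$, and choose the $x_u\in V$ at random as before. Write $W_j=B_{j+1}\cup\cdots\cup B_m$.

Let $k-2\leq j\leq m-1$ and let $\phi$ be an $\ell$-coloring of the $(k-1)$-tuples of $[j]$. Denote by $E_j(\phi)$ the event that
$$\chi(x_{u_1},\ldots,x_{u_{k-1}},x_w)=\phi(i_1,\ldots,i_{k-1})$$
whenever $i_1<\cdots<i_{k-1}\leq j$, $u_1\in B_{i_1},\ldots,u_{k-1}\in B_{i_{k-1}}$ and $w\in W_{i_{k-1}}$. Let $e_j$ be the number of $k$-tuples of indices constrained in this way. We claim that for each $j$ there is a $\phi$ with
\begin{equation}\label{claim}
\PP(E_j(\phi))\geq\ell^{-e_j}.
\end{equation}

For $j=k-2$ there are no constraints. Suppose that $j\geq k-1$ and that $\phi$ satisfies the claim for $j-1$. The $e_j-e_{j-1}$ new $k$-tuples consist of indices from $k-2$ different blocks among $B_1,\ldots,B_{j-1}$, an index from $B_j$ and an index from $W_j$. By the pigeonhole principle, there is an assignment $\psi$ of colors to the new $k$-tuples such that, with probability at least $\ell^{-e_j}$, the event $E_{j-1}(\phi)$ holds and the sample gives every new $k$-tuple the color prescribed by $\psi$. Call this event $F$.

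We apply Lemma \ref{holder} to the $j+1$ blocks $B_1,\ldots,B_j,W_j$, treating $W_j$ as a single block. For $a\in B_1\times\cdots\times B_j\times W_j$, extend $\phi$ to a coloring $\phi_a$ of the $(k-1)$-tuples of $[j]$ by
$$\phi_a(i_1,\ldots,i_{k-2},j)=\psi(a_{i_1},\ldots,a_{i_{k-2}},a_j,a_{j+1}).$$
Let $g_a$ be the indicator function of the set of $y\in V^{j+1}$ such that
$$\chi(y_{i_1},\ldots,y_{i_k})=\phi_a(i_1,\ldots,i_{k-1})\quad\mbox{for all }i_1<\cdots<i_k\leq j+1.$$
If $F$ holds, then $g_a(x_a)=1$ for every $a$. Indeed, the conditions with $i_{k-1}<j$ follow from $E_{j-1}(\phi)$, and those with $i_{k-1}=j$ follow from the definition of $\phi_a$. By Lemma \ref{holder}, some $a$ satisfies $Z(g_a)\geq\PP(F)\geq\ell^{-e_j}$. But $g_a(x_{a'})=1$ for all $a'$ precisely when $E_j(\phi_a)$ holds, so $Z(g_a)=\PP(E_j(\phi_a))$. This proves (\ref{claim}).

Taking $j=m-1$, we obtain $\phi$ with $\PP(E_{m-1}(\phi))\geq\ell^{-\binom sk}\geq\ell^{-s^k/6}$. Since $4s\leq\sqrt N$, Lemma \ref{repeat} shows that the probability of having at least $s/2$ repeated indices is at most
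$$(4s/N)^{s/2}\leq N^{-s/4}\leq\ell^{-s^k/4}.$$
We may therefore fix a sample which satisfies $E_{m-1}(\phi)$ and has fewer than $s/2=2mn$ repeated indices. Fewer than $2m/3$ blocks contain more than $3n$ repeated indices. So there are $m/3=r+1$ blocks which each contain $n$ indices that are not repeated, and these give $r+1$ disjoint subsets of $V$ of size $n$.

By the definition of $r$, some $d-1$ of the first $r$ of these blocks form a monochromatic set in $\phi$. Add the last of the $r+1$ blocks to them. Among any $k$ of the $d$ chosen blocks, the first $k-1$ belong to the monochromatic set. Hence the corresponding subsets of $V$ span a monochromatic $K_d^k(n)$.
\end{proofof}

\begin{proofof}{Theorem \ref{main}(i)}
Let $d=\lceil\binom k2/\epsilon\rceil$ and $r=r_{k-1}(d-1;\ell)$. Two distinct random vertices of $K_d^k(n)$ lie in the same part with probability at most $1/d$, so this hypergraph has edge density at least $1-\binom k2/d\geq1-\epsilon$. Put
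$$\nu=\frac1{18r}\left(\frac{\log N}{\log\ell}\right)^{1/(k-1)}.$$
If $\nu\geq1$, Theorem \ref{ramsey} gives an $\epsilon$-almost monochromatic set of size $d\lfloor\nu\rfloor\geq\nu$. If $\nu<1$, a single $k$-tuple is such a set of size at least $\nu$. Thus $1/c_k(\ell,\epsilon)\leq18r\log\ell$, and the result follows from (\ref{ER}) and (\ref{tower}).
\end{proofof}

\section{Stepping up almost monochromatic sets}\label{stepping}

The stepping-up construction turns a set of vertices into a multiset one level down, so it is convenient to work with weights. Let $\chi$ be a coloring of the $k$-tuples of a finite set. Its {\it defect} $\df(\chi)$ is the minimum, over all probability distributions $\pi$ on the set and all colors $c$, of the probability that $k$ independent samples from $\pi$ fail to be distinct or fail to have color $c$. Taking $\pi$ uniform on an $\epsilon$-almost monochromatic set $S$ shows that
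\begin{equation}\label{defect}
\df(\chi)\leq\epsilon+\binom k2\frac1{|S|}.
\end{equation}
The coloring in the next lemma is that of Erd\H{o}s and Hajnal. The new point is that it loses only a constant factor in the defect.

\begin{lemma}\label{step}
Let $k\geq3$ and $q\geq2$, and let $\chi$ be a $q$-coloring of the $(k-1)$-tuples of $[M]$. There is a coloring $\chi'$ of the $k$-tuples of a set of size $2^M$, with $2q$ colors if $k=3$ and $q$ colors if $k\geq4$, such that $\df(\chi)\leq C\df(\chi')$, where $C$ depends only on $k$.
\end{lemma}
\begin{proof}
Let $V=\{0,\ldots,2^M-1\}$. For distinct $u,v\in V$, let $\delta(u,v)\in[M]$ be the most significant binary position in which they differ, and set $\delta(u,u)=1$. If $u<v<w$, then
$$\delta(u,v)\neq\delta(v,w)\quad\mbox{and}\quad\delta(u,w)=\max\{\delta(u,v),\delta(v,w)\}.$$
The {\it $\delta$-sequence} of a set $y_1<\cdots<y_p$ has terms $\delta_i=\delta(y_i,y_{i+1})$. The set is {\it monotone} if this sequence is increasing or decreasing. For $k=3$, the color $\chi'$ of a triple records $\chi(\delta_1,\delta_2)$ and whether $\delta_1<\delta_2$. For $k\geq4$, a monotone $k$-tuple has color $\chi(\delta_1,\ldots,\delta_{k-1})$, a $k$-tuple with $\delta_1>\delta_2<\delta_3$ has color $2$, and every other $k$-tuple has color $1$.

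Let $\pi$ and $c$ attain $\eta=\df(\chi')$. Let $c_0$ be the first coordinate of $c$ if $k=3$, and let $c_0=c$ otherwise. Call a list $(v_1,\ldots,v_{2k-2})$ {\it good} if its entries are distinct and form a monotone set all of whose $k$-tuples have color $c$. We claim that for a good list the $k-1$ numbers
\begin{equation}\label{pairs}
\delta(v_1,v_2),\ \delta(v_3,v_4),\ \ldots,\ \delta(v_{2k-3},v_{2k-2})
\end{equation}
are distinct and have color $c_0$ in $\chi$. Suppose that the $\delta$-sequence is increasing. For entries $u<v$, the value $\delta(u,v)$ then depends only on $v$ and strictly increases with $v$. So the smallest entry of the list, together with the larger member of each pair in (\ref{pairs}), is a monotone $k$-tuple whose $\delta$-sequence consists of the numbers (\ref{pairs}). This proves the claim in the increasing case. In the decreasing case, use the largest entry and the smaller member of each pair.

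If the $v_i$ are independent and identically distributed, then so are the numbers (\ref{pairs}). It therefore suffices to find a distribution on $V$ from which $2k-2$ independent samples are good with probability at least $1-C\eta$. For $k=3$ we can use $\pi$ and $C=4$, since a set of four vertices whose triples all have color $c$ is monotone.

Suppose that $k\geq4$. Cutting $\pi$ at its quartiles, and dividing atoms if necessary, write $\pi=\frac14(\pi_1+\cdots+\pi_4)$, where the $\pi_i$ are probability distributions and no point in the support of $\pi_i$ exceeds a point in the support of $\pi_{i+1}$. Let $P_1,\ldots,P_4$ be independent lists, with $P_i$ consisting of $2k-2$ independent samples from $\pi_i$. Let $F$ be the event that all $8k-8$ samples are distinct and all their $k$-tuples have color $c$. Since $\pi_i\leq4\pi$, the event $F$ fails with probability at most
$$\eta'=4^k\binom{8k-8}{k}\eta.$$
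We will show that $\df(\chi)\leq4\eta'$, so we may assume that $\eta'\leq1/2$.

If $F$ holds, then $P_1<P_2<P_3<P_4$, and any four consecutive elements of $P_1\cup P_2\cup P_3$ extend, by $k-4$ elements of $P_4$, to a $k$-tuple of color $c$. Consider the $\delta$-sequence of $P_1\cup P_2\cup P_3$. If $c\neq2$, it has no interior local minimum, so all its ascents precede all its descents. If $c=2$, it has no interior local maximum, so all its descents precede all its ascents.

Choose a direction, ascent or descent, such that with probability at least $1/4$ the entries of $P_2$ are distinct and their $\delta$-sequence starts in that direction. Call this event $D$. If our direction is the one that comes first for the color $c$, then $P_1$ is good whenever $D$ and $F$ hold. Otherwise $P_3$ is good whenever $D$ and $F$ hold. In either case we have a fixed $i\in\{1,3\}$ for which, as $D$ is independent of $P_i$,
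$$\PP(P_i\mbox{ is not good})\,\PP(D)\leq\PP(F\mbox{ fails})\leq\eta'.$$
So $P_i$ is good with probability at least $1-4\eta'$, as required.
\end{proof}

\begin{proofof}{Theorem \ref{lower}}
Let $m\geq2$ and $p=\lfloor\ell/4\rfloor$. By the bound $r_2(m+1;2)>2^{(m+1)/2}$ of Erd\H{o}s \cite{E47}, there is a $2$-colored complete graph on at least $2^{m/2}$ vertices with no monochromatic $K_{m+1}$. The lexicographic product of $p$ such colorings, with disjoint pairs of colors, is a $2p$-coloring on $M\geq2^{\ell m/16}$ vertices which again has no monochromatic $K_{m+1}$. The theorem of Motzkin and Straus \cite{MS65} says that two independent samples from any distribution on the vertices of a $K_{m+1}$-free graph are adjacent with probability at most $1-1/m$. So this coloring has defect at least $1/m$.

Apply Lemma \ref{step} $k-2$ times. We obtain a coloring of the $k$-tuples of a set of size $t_{k-1}(M)\geq t_k(\ell m/16)$ which uses at most $4p\leq\ell$ colors and has defect at least $\beta/m$, where $\beta>0$ depends only on $k$. Put $\alpha=\beta/64$ and, for $\epsilon<\alpha$, take $m=\lfloor\beta/(2\epsilon)\rfloor\geq\beta/(4\epsilon)$. The set then has size at least $t_k(\alpha\ell/\epsilon)$ and the defect is at least $2\epsilon$. By (\ref{defect}), every $\epsilon$-almost monochromatic set has size at most $\binom k2/\epsilon$.
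\end{proofof}

\begin{proofof}{Theorem \ref{main}(ii)}
Put $y=t_{k-1}(\alpha\ell/(2k\epsilon))$. If $\epsilon$ is small enough in terms of $k$, then Theorem \ref{lower} and (\ref{tower}) give
$$\frac1{c_k(\ell,\epsilon)}\geq\frac{\epsilon}{k^2}\,t_{k-1}(\alpha\ell/\epsilon)^{1/(k-1)}\geq\frac{\epsilon}{k^2}\,y^2\geq y,$$
since $y$ grows at least exponentially in $1/\epsilon$.
\end{proofof}

\begin{proofof}{Corollary \ref{jump}}
Theorem \ref{lower} gives $f(N,\alpha\ell/L)=O(L)$, while (\ref{ER}) gives $f(N,0)=\Omega(L)$. As $f$ is nondecreasing in $\epsilon$, we may take $C_1=\alpha\ell$. Now let $p=\lceil1/\delta\rceil$ and $C_2=pb\ell\log\ell$. For $\epsilon\geq C_2/L$, Theorem \ref{main}(i) and (\ref{tower}) give $1/c_k(\ell,\epsilon)\leq t_{k-1}(L/p)\leq(\log N)^{\delta}$.
\end{proofof}

\section{A single exponential for large $N$}\label{asymptotic}

Prescribing the colors of the $k$-tuples in a sample with blocks of size $2n$ costs a factor $2^{-O(n^k)}$ in probability. Prescribing labels on its $(k-1)$-tuples costs only $2^{-O(n^{k-1})}$. We will arrange for the hypergraph Ramsey number to enter only through the second, smaller, term. For graphs, Fox, Luo and Wigderson \cite{FLW21} used regularity to a similar end. We obtain our labels by comparison with a few random vertices, as in the approaches to hypergraph regularity of Ishigami \cite{I06} and Tao \cite{T07}.

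Fix $d$, $k$, $\ell$ and $R$ as in Theorem \ref{large}, and let $\chi$ be an $\ell$-coloring of the $k$-tuples of a set $V$ of size $N$. For $y\in V^R$ and $e\subset[R]$, write $y_e$ for the subsequence of $y$ indexed by $e$. Let $T$ be the set of $y\in V^R$ for which there is a $d$-element set $D\subset[R]$ such that $\chi(y_e)$ is the same for all $e\in\binom Dk$.

\begin{lemma}\label{regular}
There are $Q$ and $\gamma>0$, depending only on $d$, $k$ and $\ell$, for which one can find a labeling of $V^{k-1}$ with at most $Q$ labels and a set $G\subset V^R$ with the following properties. We have $|G|\geq\gamma N^R$ and $|T\cap G|\geq|G|/2$, and whether $y\in G$ depends only on the labels of the $y_f$ with $f\in\binom{[R]}{k-1}$.
\end{lemma}
\begin{proof}
In this proof, entropy is measured with natural logarithms. Put
$$\gamma=\frac12\binom{r_k(R;\ell)}{R}^{-1}\quad\mbox{and}\quad\eta=\frac{\gamma}{8}\binom Rk^{-1}.$$
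For sequences $w$ and $z$ of vertices, let $\sigma_z(w)$ list the colors of all those $k$-term subsequences of the concatenation $(w,z)$ which use at least one term of $z$. For independent uniform $w\in V^k$ and $z\in V^m$, consider the conditional entropy
$$h_m=H\big(\chi(w)\mid z,\sigma_z(w)\big).$$
Since $0\leq h_m\leq\ln\ell$ for all $m$, there is a multiple $m$ of $R-k$, bounded in terms of $d$, $k$ and $\ell$, with $h_m-h_{m+R-k}\leq\eta$. Fix this $m$. Let $p_{z,w}$ be the conditional distribution of the color $\chi(w)$ given $z$ and $\sigma_z(w)$.

Now choose $y\in V^R$ and $z\in V^m$ uniformly and independently. Let $P$ be the conditional distribution of the list $X=(\chi(y_e))_{e\in\binom{[R]}k}$ given $z$ and $\sigma_z(y)$. Let $P'$ be the product of the distributions $p_{z,y_e}$, which is also determined by $z$ and $\sigma_z(y)$. The expected relative entropy of $P$ with respect to $P'$ is
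$$\E\,{\rm KL}(P\,\|\,P')=\binom Rkh_m-H\big(X\mid z,\sigma_z(y)\big).$$
Given $e$, let $z'$ consist of $z$ and the $R-k$ terms of $y$ outside $e$. Then $z'$ and $\sigma_{z'}(y_e)$ determine $z$, $\sigma_z(y)$ and every $\chi(y_{e'})$ with $e'\neq e$. Conditioning does not increase entropy, so the chain rule gives $H(X\mid z,\sigma_z(y))\geq\binom Rkh_{m+R-k}$. Hence $\E\,{\rm KL}(P\,\|\,P')\leq\gamma/8$. With probability at least $1-\gamma$ we therefore have ${\rm KL}(P\,\|\,P')\leq1/8$. In that case, by Pinsker's inequality, $P$ and $P'$ differ by at most $1/4$ on every event.

Let $\chi_z^*(w)$ be the first color of largest probability under $p_{z,w}$. Every sequence of $r_k(R;\ell)$ vertices has an $R$-term subsequence which is monochromatic in $\chi_z^*$. Applying this to a random sequence, we see that with probability at least $2\gamma$ the colors $\chi^*_z(y_e)$ are all equal to one color $c$. Under $P'$, each $e$ then receives color $c$ independently with probability at least $1/\ell$. Divide $[R]$ into $d$ groups of size $R/d$ and build a clique of color $c$ greedily, taking one element from each group in turn. The elements of the next group extend the current clique independently, each with probability at least $\ell^{-\binom{d-1}{k-1}}=d^2/R$. The procedure thus fails with probability at most $d(1-d^2/R)^{R/d}\leq d\exp(-d)<1/4$.

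Combining the last two paragraphs, with probability at least $\gamma$ we have
$$\PP\big(y\in T\mid z,\sigma_z(y)\big)\geq1/2.$$
Fix $z$ for which the set $G$ of $y$ satisfying this inequality has size at least $\gamma N^R$. As $G$ is a union of level sets of $\sigma_z$, on each of which $T$ has density at least $1/2$, we have $|T\cap G|\geq|G|/2$. Finally, label $w\in V^{k-1}$ by $\sigma_z(w)$. There are at most $\ell^{\binom{m+k-1}{k}}$ labels, and the labels of the $y_f$ determine $\sigma_z(y)$.
\end{proof}

\begin{proofof}{Theorem \ref{large}}
Let $N\geq\ell^{6R^kn^{k-1}}$ and take a random sample with $R$ blocks of size $2n$. Until the last paragraph, implied constants may depend on $d$, $k$ and $\ell$. With $G$ as in Lemma \ref{regular}, the set $\{a\in A:x_a\in G\}$ takes at most $Q^{\binom R{k-1}(2n)^{k-1}}$ values. By Lemma \ref{boost}, with probability at least $\ell^{-O(n^{k-1})}$ we have $x_a\in T$ for at least a quarter of all $a\in A$.

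Call a $k$-tuple of indices {\it crossing} if it meets $k$ blocks. The colors of the crossing $k$-tuples determine which $x_a$ lie in $T$. So there is one assignment of colors to the crossing $k$-tuples which puts at least a quarter of the $x_a$ in $T$ and occurs with probability
$$\rho\geq\ell^{-\binom Rk(2n)^k-O(n^{k-1})}.$$
For each $a$ such that this assignment puts $x_a$ in $T$, choose a $d$-element set $D_a$ and a color $c_a$ which witness this. Let $g_a(y)$ indicate that $\chi(y_e)=c_a$ for all $e\in\binom{D_a}k$. For the remaining $a$, let $g_a=1$. By Lemma \ref{holder}, some $a$ of the first kind has $Z(g_a)\geq\rho^4$. That is, there are $d$ blocks whose crossing $k$-tuples all have color $c_a$ with probability at least $\rho^4$.

Apply Lemma \ref{repeat} to the $2dn$ indices in these blocks. The probability that at least $n$ of them are repeated is at most $4^{dn}(2dn/N)^n$. This is less than $\rho^4$ when $n$ is large, because $4\cdot2^k/k!\leq16/3$ and so
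$$2dn\,4^d\rho^{-4/n}\leq\ell^{\frac{16}3R^kn^{k-1}+O(n^{k-2})}<N.$$
Hence there is a sample in which the crossing $k$-tuples of the $d$ blocks have one color and each of these blocks has $n$ indices that are not repeated. This gives a monochromatic $K_d^k(n)$.

For the last assertion of the theorem, take $d=\lceil\binom k2/\epsilon\rceil$ and let $n$ be the integer part of $(\log N/(6R^k\log\ell))^{1/(k-1)}$. It remains only to note that $R=\ell^{O_k(1/\epsilon^{k-1})}$.
\end{proofof}

\section{Concluding remarks}
\begin{itemize}
\item
We have not determined $c_k(\ell,\epsilon)$ for two or three colors, where the growth of $r_k(n;\ell)$ is itself unknown. The two problems are closely tied. For triples and $\epsilon=n^{-3}$, an $\epsilon$-almost monochromatic set of size at least $n$ contains a monochromatic set of size $n$, by averaging. Therefore $r_3(n;\ell)\leq\lceil2^{(n/c)^2}\rceil$ with $c=c_3(\ell,n^{-3})$. The bound $r_3(n;3)\geq2^{n^{\Omega(\log n)}}$ from \cite{CFS10} now shows that $1/c_3(3,\epsilon)$ is superpolynomial in $1/\epsilon$. For two colors, a bound $1/c_3(2,\epsilon)\leq2^{o(\epsilon^{-1/3})}$ would disprove the conjecture that $r_3(n;2)\geq 2^{2^{\Omega(n)}}$, while an extension of Theorem \ref{lower} would prove it.

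\item
Theorem \ref{main} is sharp for a constant which must work for all $N$. Theorem \ref{large} shows that for $k,\ell\geq4$ a much better constant works when $N$ is large, but we have no matching construction in this range. In particular, we could not decide, even for triples, whether there is a constant $c=c(k,\ell)>0$, independent of $\epsilon$, which works for all $N\geq N_0(k,\ell,\epsilon)$. This would follow from a bound $r(K_d^k(n);\ell)\leq2^{C(dn)^{k-1}}$ for large $n$, with $C$ independent of $d$. A similar gap, between polynomial and logarithmic dependence on the density, appears in the problem of finding blow-ups in graphs; see Fox, Wigderson and Zhou \cite{FWZ26}.
\end{itemize}

\end{document}
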